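\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\D}{\partial}
\newcommand{\MN}{\operatorname{MN}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Computing the Morse--Novikov number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We combine normal surfaces with Heegaard splittings of sutured manifolds to give an algorithm that finds the least handle number of a circular Heegaard splitting for a hyperbolic knot. More generally, on an orientable finite-volume hyperbolic $3$-manifold, the least number of zeros of a Morse $1$-form in a given cohomology class is constant on the cells of a finite arrangement of rational hyperplanes. The arrangement and the values can be computed. This extends Thurston's description of the classes that need no zeros at all.
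\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable $3$-manifold whose boundary is a possibly empty union of tori. Call $\phi\in H^1(M;\R)$ \emph{admissible} if it is non-zero and has non-zero restriction to each boundary torus. Consider the closed $1$-forms in the class $\phi$ whose zeros are non-degenerate and whose pullback to $\D M$ vanishes nowhere. The least number of zeros of such a form is the \emph{Morse--Novikov number} $\MN(\phi)$. For integral $\phi$ these forms come from circle-valued Morse functions. When $M$ is the exterior of a knot $K$ and $\phi$ generates $H^1(M;\mathbb Z)$, we obtain the invariant $\MN(K)$ of Pajitnov, Rudolph and Weber \cite{PRW}. It is twice the least handle number of a circular Heegaard splitting for $K$; see \cite{Goda,MG,Coward}.

Thurston \cite{Thurston} showed that the classes with $\MN(\phi)=0$ form finitely many open rational polyhedral cones. We prove that every other value is organized in the same way, and can be computed. A \emph{cell} of a finite set of hyperplanes is a non-empty intersection formed by choosing, for each hyperplane, either it or one of its two open half-spaces.

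\begin{theorem}\label{main}
Suppose that the interior of $M$ has a complete hyperbolic metric of finite volume. Then there is a finite set of rational hyperplanes through the origin of $H^1(M;\R)$ such that the admissible classes form a union of cells, and $\MN$ is constant on each of these cells. Furthermore, there is an algorithm that takes a triangulation of $M$ and outputs the hyperplanes and the value of $\MN$ on each admissible cell.
\end{theorem}

\begin{cor}\label{knots}
There is an algorithm that takes a diagram of a hyperbolic knot $K$, computes $\MN(K)$, and constructs a circular Heegaard splitting for $K$ of least handle number.
\end{cor}

As far as we know, no such algorithm was previously available. In the course of reducing the detection of crossing changes to a question about twists on surfaces, Coward \cite{Coward} announced an algorithm that lists the circular Heegaard splittings of a hyperbolic knot with given handle number \emph{and given thin-genus}. That would not determine $\MN(K)$, because nothing bounds the thin-genus. Baker \cite{Baker} showed that the thin surface may be taken to be incompressible. However, a hyperbolic knot can have incompressible Seifert surfaces of unbounded genus \cite{Parris}, and Baker and Manjarrez-Guti\'errez \cite{BM3} found knots for which no minimal genus Seifert surface realizes $\MN(K)$. The same authors showed that the handle number is a bounded and locally maximal function of the class \cite{BM1}.

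The proof of Theorem \ref{main} has two stages, whose terms are defined in Sections \ref{pre} and \ref{list}. The main one replaces the missing genus bound. From now on $M$ is as in Theorem \ref{main}.

\begin{theorem}\label{finite}
One can construct a finite list of spanning branched surfaces in $M$ with the following property. For every admissible integral class $\phi$, some $B$ on the list fully carries a surface dual to $\phi$, and its exterior $G_B$ satisfies $h(G_B)=\MN(\phi)$.
\end{theorem}

The idea is that a large normal surface consists mostly of parallel sheets. Adjacent sheets with opposite co-orientations force critical points, so there are few of them. Adjacent sheets with the same co-orientation may be very numerous, but we show that the large product regions between them have no effect on the number of critical points. The other stage deals with one surface at a time.

\begin{theorem}\label{single}
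There is an algorithm to compute $h(M_F)$ for a clean spanning surface $F$ in $M$.
\end{theorem}

We derive this from Lackenby's work on Heegaard genus \cite{La1}; compare Johannson \cite{Jo}. Our branched surfaces are built in the manner of Floyd and Oertel \cite{FO}, using the parallelity bundle of \cite{La2}. Handle numbers under decomposition along product annuli are studied in \cite{BM2}, and we prove directly the statement of this kind that we need. Hyperbolicity is used in both stages. We do not obtain an algorithm for general satellite knots, and we prove nothing new about crossing changes themselves.

Section \ref{pre} sets up handle indices. Section \ref{products} treats product regions. Theorems \ref{single}, \ref{finite} and \ref{main} are proved in Sections \ref{onesurface}, \ref{list} and \ref{proof}, and the last section gives an example.

\section{Sutured manifolds and circular Heegaard splittings}\label{pre}

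A \emph{sutured manifold} is a compact oriented $3$-manifold $N$ with $\D N=R_-\cup\gamma\cup R_+$, where $\gamma$ is a possibly empty union of annuli, the \emph{sutures}, each joining $R_-$ to $R_+$. A \emph{Morse function} on $N$ is a map to $[0,1]$ with $R_-$ and $R_+$ the preimages of $0$ and $1$, which is the projection on $\gamma$ and has only non-degenerate interior critical points. If it has $c_i$ critical points of index $i$, its \emph{handle index} is $c_1+c_2-c_0-c_3$. Following \cite{Baker}, we work with the least handle index, which we denote by $h(N)$.

Call $N$ \emph{full} if each component meets both $R_-$ and $R_+$. In that case all critical points of index $0$ and $3$ can be cancelled. So $h(N)$ is then the least number of critical points, and it is attained by a Heegaard splitting into compression bodies with negative boundaries $R_-$ and $R_+$.

A \emph{product region} is a submanifold $P=\Sigma\times I$ that meets $R_-$ in $\Sigma\times0$ and $R_+$ in $\Sigma\times1$, and meets $\gamma$ in vertical rectangles and annuli. We write $N-P$ for the closure of its complement, with the evident sutures. A Morse function on $N-P$ extends over $P$, so
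\begin{equation}\label{easy}
h(N)\le h(N-P).
\end{equation}
A \emph{product disk} is a properly embedded disk meeting $\gamma$ in two vertical arcs. The following form of Haken's Lemma is known; see \cite{Goda} or \cite[Lemma 4.3]{Coward}.

\begin{lemma}\label{disk}
Cutting a full irreducible sutured manifold along a product disk does not change $h$.
\end{lemma}

A \emph{spanning surface} in $M$ is a properly embedded co-oriented surface $F$, dual to an admissible class, that cuts $\D M$ into annuli each running from the positive side of $F$ to the negative side. Cutting $M$ along $F$ gives a sutured manifold $M_F$. A Heegaard splitting of $M_F$ is a \emph{circular Heegaard splitting} of $M$ with thin surface $F$. We call $F$ \emph{clean} if it is incompressible and $M_F$ is full. The next lemma is essentially in \cite{Baker,BM1}.

\begin{lemma}\label{clean}
Any spanning surface $F$ can be changed algorithmically into a clean one $F'$ in the same class with $h(M_{F'})\le h(M_F)$. For integral $\phi$, the number $\MN(\phi)$ is the minimum of $h(M_F)$ over spanning surfaces dual to $\phi$, and is attained by a clean surface.
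\end{lemma}

\begin{proof}
Suppose that a component $N_0$ of $M_F$ misses $R_+$. Delete $\D N_0$ from $F$. This keeps the class, and attaches $N_0$ on top of other components. Placing the handles of $N_0$ last shows that $h$ does not increase. A component that misses $R_-$ is treated symmetrically.

Now suppose that $M_F$ is full. No component of $F$ lies in a ball, since an innermost region there would miss $R_-$ or $R_+$. So $M_F$ is irreducible. Let $D$ be a compressing disk for $F$, say with $\D D\subset R_-$, and take a Heegaard splitting that realizes $h(M_F)$. By \cite[Lemma 1.1]{CG}, we may arrange that $D$ meets the Heegaard surface in one circle and misses complete disk systems on both sides. After adding a cancelling $2$- and $3$-handle if necessary, $D$ is thus the core of a $2$-handle that can be attached first. The level just above it is $F$ compressed along $D$. Cutting $M$ along this level in place of $F$ gives a Morse function of the same handle index. These operations are algorithmic, and they terminate as usual.

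Finally, a regular level of a circle-valued Morse function is a spanning surface. Conversely, for clean $F$, a Morse function on $M_F$ with $h(M_F)$ critical points closes up to a circle-valued one.
\end{proof}

\begin{lemma}\label{upper}
One can compute an integer $k$ with $\MN(\phi)\le k$ for every admissible $\phi$.
\end{lemma}

\begin{proof}
A triangulation gives a Morse function $f\colon M\to\R$, constant and regular on $\D M$, with a known number $k$ of critical points. Represent $\phi$ by a closed form $\beta$ that is linear on each boundary torus. For small $\varepsilon>0$ the form $\beta+\varepsilon^{-1}df$ has exactly $k$ zeros, all non-degenerate, and it agrees with $\beta$ on $\D M$.
\end{proof}

\section{Large product regions}\label{products}

We first show that an $I$-bundle with both ends on the same side is expensive.

\begin{lemma}\label{rank}
Let an $I$-bundle over a compact surface $\Sigma$ be embedded in a sutured manifold $N$, with its $\D I$-bundle in $R_+$. Then the rank of the mod $2$ intersection form of $\Sigma$ is at most $c_1$, for any Morse function on $N$. The same holds with $R_-$ and $c_2$.
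\end{lemma}

\begin{proof}
The part of the bundle over a closed curve $a\subset\Sigma$ represents a class in $H_2(N,R_+;\F_2)$. A closed curve $b$ in the zero section represents a class in $H_1(N,R_-;\F_2)$. These classes have intersection number $a\cdot b$. So the rank is at most $\dim H_1(N,R_-;\F_2)\le c_1$. For the last statement, turn $N$ upside down.
\end{proof}

Suppose that $\gamma=\emptyset$. A \emph{generalized Heegaard splitting} of $N$ is a sequence of closed surfaces $R_-=F_0,S_1,F_1,\ldots,S_r,F_r=R_+$, in which $S_i$ is a Heegaard surface for the region between $F_{i-1}$ and $F_i$. The $F_i$ are \emph{thin} and the $S_i$ are \emph{thick}. A connected compression body $C$ has \emph{index} $\frac12(\chi(\D_-C)-\chi(\D_+C))$, and the sum of these indices is the handle index of an associated Morse function. We call the splitting \emph{strongly irreducible} if the thin surfaces are incompressible, no component is a sphere, and each component of a thick surface is strongly irreducible. If $N$ is full and irreducible and $\D N$ is incompressible, then untelescoping \cite{ST} gives a strongly irreducible splitting of index $h(N)$.

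Put $g_k=(3k+2)(k+1)$.

\begin{prop}\label{large}
Let $N$ be full and irreducible, with $\gamma=\emptyset$, with $\D N$ incompressible and with $h(N)\le k$. Let $P$ be a product region, each component of whose base has genus at least $g_k$. Then $h(N-P)=h(N)$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the union of the surfaces in a strongly irreducible splitting of index $h(N)$. None of its compression bodies is a ball. None is a solid torus either, for the compression body on its other side would be a solid torus, making a component of $N$ closed, or a product, making a thin surface compressible. So each compression body is a product or has positive index.

In each component $\Sigma$ of the base of $P$ choose $3k+1$ disjoint subsurfaces $\Sigma_j$, each of genus $k+1$ with one boundary circle. Put $Q_j=\Sigma_j\times I$. The annuli $\D\Sigma_j\times I$ are incompressible, because $\D\Sigma_j$ is essential in $R_-$. Let $\mathcal A$ be their union. Isotope the thin surfaces to meet $\mathcal A$ minimally. A strongly irreducible Heegaard surface can be isotoped to meet an essential surface only in curves that are essential in both \cite{Sc}. Applying this between consecutive thin surfaces, we may assume that all curves of $\mathcal S\cap\mathcal A$ are essential in $\mathcal A$, and hence in $N$.

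\smallskip
\emph{The surface $\mathcal S\cap Q_j$ is compressible in $Q_j$ for at most $3k$ values of $j$.} For each such $j$ choose a compressing disk in $Q_j$ with interior disjoint from $\mathcal S$. Its boundary is essential in $\mathcal S$, since otherwise it would bound a disk in $\mathcal S$ containing a curve of $\mathcal S\cap\mathcal A$. So it is an essential disk in one of the compression bodies. No two of these disks have parallel boundaries, since an annulus in $\mathcal S$ between them would contain a curve of $\mathcal S\cap\mathcal A$, which would be null-homotopic. Suppose that a compression body $C$ contains $d$ of the disks, and that cutting along them produces $b$ balls. As $C$ is not a solid torus, each ball has at least three copies of disks in its boundary, so $3b\le 2d$. The index of $C$ is therefore at least $d-b\ge d/3$. Summing over $C$ proves the claim.

\smallskip
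In each component of $P$ we may thus choose $Q=Q_j$ in which $\mathcal S\cap Q$ is incompressible. By \cite[Proposition 3.1]{Wa}, each component of $\mathcal S\cap Q$ is parallel to $\Sigma_j\times0$, or is an annulus parallel into $\D\Sigma_j\times I$. Push the annuli just outside $Q$. Then $\mathcal S$ cuts $Q$ into slabs homeomorphic to $\Sigma_j\times I$, each lying in a compression body $C$. Now $C$ has a Morse function with $c_1\le k+1$ and $c_2=0$, whereas the intersection form of $\Sigma_j$ has rank $2k+2$. By Lemma \ref{rank}, each slab runs from $\D_-C$ to $\D_+C$. It follows that the slabs of $Q$ pass once through each stage of the splitting, in order.

The frontier of a slab is an incompressible annulus joining $\D_-C$ to $\D_+C$. The usual innermost circle and outermost arc argument gives a complete disk system for $C$ that misses all these annuli, and hence misses the slabs. Cutting along the disks leaves the slabs in $\D_-C\times I$, where they are vertical \cite{Wa}. So removing the slabs from $C$ leaves a compression body, now with vertical boundary, of the same index. If $N_1$ denotes $N$ with the chosen regions $Q$ removed, we conclude that $h(N_1)\le h(N)$.

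The manifold $N_1$ is full and irreducible. In each $\Sigma-\Sigma_j$ choose disjoint arcs with endpoints on $\D\Sigma_j$, one cutting off an annulus around each component of $\D\Sigma$. These arcs give product disks, which cut $N_1$ into a copy of $N-P$ and a product. Lemma \ref{disk} gives $h(N-P)=h(N_1)\le h(N)$, and \eqref{easy} is the reverse inequality.
\end{proof}

We apply this to $N=M_F$, where $F$ is clean and $h(N)\le k$. Form $\widehat N$ by attaching to each suture a \emph{cap} $\Sigma\times I$, where $\Sigma$ has genus $g_k$ and one boundary circle. The sutures are incompressible, so $\widehat N$ is irreducible and has incompressible boundary. Also $h(\widehat N)\le k$ by \eqref{easy}.

\begin{cor}\label{delete}
We have $h(\widehat N)=h(N)$. Moreover $h(N-P)=h(N)$ for any product region $P$ in $N$ each of whose components meets $\gamma$, has a base of genus at least $g_k$, or is a whole component of $N$.
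\end{cor}

\begin{proof}
Product components of $N$ contribute nothing and may be discarded. Apply Proposition \ref{large} in $\widehat N$, once to the caps and once to the union of $P$ and the caps.
\end{proof}

\section{The handle index of a given surface}\label{onesurface}

A compact orientable $3$-manifold is \emph{simple} if it contains no essential sphere, disk, annulus or torus. We use the following result, which is what the algorithm of \cite{La1} constructs before it amalgamates. It combines the normalization theorem of Rubinstein and Stocking \cite{Stocking} with the enumeration of normal and almost normal surfaces of bounded genus in a partially flat angled ideal triangulation.

\begin{theorem}[Lackenby]\label{lack}
Let $Y$ be a connected simple $3$-manifold with non-empty boundary, all of whose boundary components have genus at least two. Given $n$, one can construct a finite list of closed surfaces in $Y$ with the following property. If the surfaces of a strongly irreducible generalized Heegaard splitting of $Y$ have total Euler characteristic at least $-n$, then the union of those in the interior is isotopic to a member of the list.
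\end{theorem}

\begin{proof}[Proof of Theorem \ref{single}]
A triangulation of $M_F$ gives an upper bound $k$ for $h(M_F)$. By Corollary \ref{delete}, it suffices to compute $h(W)$ for each component $W$ of the capped manifold $\widehat{M_F}$. We can recognize the case where $W$ is a product from $R_-$ to $R_+$, so assume that it is not.

The manifold $W$ contains no incompressible torus. Such a torus could be isotoped off the caps, and so would be incompressible in $M$ and disjoint from $F$. It would then be parallel into $\D M$, which is impossible because the class of $F$ is admissible. In particular, each component of $\D W$ has genus at least two.

The theorem of Lackenby does not apply directly, since $W$ may contain essential annuli. So attach to each component of $\D W$ a simple manifold with exactly one further boundary component, also of genus at least two. Such manifolds exist by \cite{Myers}, and can be found by search because simplicity is decidable. Call the result $Y$. An essential annulus or torus in $Y$ could be isotoped off $\D W$, since the attached manifolds contain no essential annuli. It follows that $Y$ is simple.

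Take a strongly irreducible splitting of $W$ of index $h(W)$. Extend it by strongly irreducible splittings of least index of the attached manifolds, placed below $R_-$ and above $R_+$. This gives a strongly irreducible splitting of $Y$, for whose index we can compute an upper bound. After stages consisting only of products are omitted, the index bounds the number of stages and the Euler characteristic of each surface. So we can compute $n$ such that this splitting appears on the list of Theorem \ref{lack}.

Now run through each surface on the list, each union $U$ of its complementary regions, and each way of ordering and labelling the components that lie in $U$. Test whether they form a generalized Heegaard splitting of $U$, and whether $U$ is homeomorphic to $W$ preserving $R_-$ and $R_+$. Both tests are algorithmic, since the homeomorphism problem for compact orientable $3$-manifolds is solvable \cite{Matveev,La3}. To make the second test respect the labels, check that $U$ is irreducible with incompressible boundary, and attach a $1$-handle to each component of $R_+$ before comparing. The labelled manifold is recovered by maximally compressing the boundary.

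Each success exhibits a splitting of $W$, whose index is at least $h(W)$, and some success has index exactly $h(W)$. The least index found is therefore $h(W)$.
\end{proof}

\section{A finite list of branched surfaces}\label{list}

Let $B$ be a co-oriented branched surface in $M$ that meets every boundary torus. It has a neighborhood $X$ foliated by oriented intervals. Let $G_B$ be the closure of $M-X$. We call $B$ \emph{spanning} if two conditions hold. First, the oriented intervals in $X\cap\D M$ extend across each component of $G_B\cap\D M$, making it a product rectangle or annulus. Then $G_B$ is a sutured manifold, with $R_-\cup R_+$ the horizontal boundary of $X$. Second, $G_B$ is full.

A surface is \emph{fully carried} by $B$ if it lies in $X$, is transverse to the intervals, and meets all of them. Such surfaces correspond to positive integer solutions of the branch equations. If $F$ is one, dual to an admissible class, then $F$ is a spanning surface and $M_F$ is the union of $G_B$ and a product region. Hence
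\begin{equation}\label{carry}
h(M_F)\le h(G_B).
\end{equation}

We fix a decomposition of $M$ into $3$-cells. If $M$ is closed, use a triangulation. Otherwise use truncated ideal polyhedra with an \emph{angled structure} \cite{FG}. This assigns dihedral angles in $(0,\pi)$, summing to $2\pi$ around each interior edge, which satisfy in each polyhedron the linear conditions obeyed by a convex ideal hyperbolic polyhedron. The Epstein--Penner decomposition \cite{EP} has such a structure. Since the conditions are linear it has one whose angles are rational multiples of $\pi$, so we can find one by search.

We need the following facts from \cite[Section 2]{FG}. Essential surfaces can be made normal, and there are finitely many types of normal disk. Give a normal disk the dihedral angles at its corners on interior edges, and right angles at its corners on $\D M$. Its \emph{area}, the sum of the exterior angles minus $2\pi$, is non-negative. The area is zero only for a \emph{vertex link}, which is parallel to a face in $\D M$, and for a \emph{boundary bigon}, which runs alongside one interior edge.

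\begin{proof}[Proof of Theorem \ref{finite}]
Take $k$ from Lemma \ref{upper}. In this proof, \emph{bounded} means at most a number that can be computed from $k$ and the cell decomposition, independently of $\phi$.

Let $F$ be a clean surface dual to $\phi$ with $h(N)=\MN(\phi)\le k$, where $N=M_F$. No component of $F$ is a sphere or a disk. None is a boundary-parallel annulus, since $F$ is spanning. As $\D M$ consists of tori, $F$ is therefore also boundary-incompressible, and we may make it normal. If $M$ is closed, choose each component to have least weight in its isotopy class.

\smallskip
\textbf{Step 1: The parallelity bundle.} The surface $F$ cuts the $3$-cells into regions. A region between two adjacent parallel disks is a \emph{block}. The other regions are bounded in number, and each meets a bounded number of normal disks. Glue the blocks along the rectangles that they share in faces. Shave off a small neighborhood of each segment of an interior edge that is not completely surrounded by blocks. The result is an $I$-bundle in $N$, whose base is a compact surface with one \emph{tile} for each block.

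A side of a tile is \emph{exposed} if it lies in an interior face and no tile is attached there. The region across an exposed side is not a block. So the number $s$ of exposed sides is bounded.

A component of the bundle is \emph{coherent} if its fibers run from $R_-$ to $R_+$, and \emph{incoherent} otherwise. Let $P$ be the union of the coherent components that meet $\D M$, have a base of genus at least $g_k$, or have a closed base. By Corollary \ref{delete},
\begin{equation}\label{guts}
h(N-P)=h(N)=\MN(\phi).
\end{equation}
Let $\Sigma$ be the base of all the other components. We will show that $\Sigma$ has a bounded number of tiles.

\smallskip
\textbf{Step 2: The number $-\chi(\Sigma)$ is bounded.} Every boundary circle of $\Sigma$ contains an exposed side. Otherwise the bundle over it would be a whole suture, and its component would be coherent and would belong to $P$. So $\Sigma$ has at most $s$ boundary circles, and at most $s$ coherent components.

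For any compact surface, $-\chi$ is at most the rank of the mod $2$ intersection form plus the number of boundary circles. The manifold $N$ has a Morse function with $c_1+c_2\le k$. By Lemma \ref{rank}, the incoherent part of $\Sigma$ has total rank at most $k$. Each coherent component has rank less than $2g_k$. Thus
\[
-\chi(\Sigma)\le k+2g_ks+s.
\]

\smallskip
\textbf{Step 3: Counting tiles when $\D M\ne\emptyset$.} The angles of the tiles sum to $2\pi$ at each interior vertex of $\Sigma$. They sum to $\pi$ at each boundary vertex that is not the end of an exposed side. The Gauss--Bonnet formula shows that the total area of the tiles is at most $-2\pi\chi(\Sigma)+2\pi s$. So the number of tiles of positive area is bounded. We claim that every tile of zero area is within a bounded number of steps of a tile of positive area or an exposed side. This suffices, since each tile has boundedly many neighbors.

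Consider a vertex link, parallel to a face in a boundary torus $T$. Some face of $T$ meets $\D F$. The vertex link parallel to that face cannot occur in $F$, since it would cross any normal disk that meets the face. Follow a shortest path of faces in $T$ to that face, moving from tile to tile. We must reach an exposed side or a tile that is not a vertex link. A boundary bigon has no side in common with a vertex link, so such a tile has positive area.

From a boundary bigon, move from tile to tile around the corresponding edge. If we met only bigons for a full turn, the innermost bigons of $F$ would form an annulus encircling the edge. Its boundary would be inessential in $\D M$, which is impossible. So we again reach an exposed side or a tile of positive area.

\smallskip
\textbf{Step 4: Counting tiles when $M$ is closed.} Let $\sigma$ be the vector recording the number of tiles of each normal type. It satisfies the matching equations up to errors of size at most $s$. The usual linear Euler characteristic functional, evaluated on $\sigma$, differs from $\chi(\Sigma)$ by a bounded amount. By the standard structure of the non-negative integer solutions of a linear system,
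\[
\sigma=\sigma_0+\sum n_i\tau_i,
\]
where $\sigma_0\ge0$ is bounded, the $\tau_i$ are fundamental solutions of the matching equations, and each $n_i$ is a positive integer.

Each $\tau_i$ is at most the vector of $F$ in every coordinate, so it is a normal surface and a summand of $F$. By the theorem of Jaco and Oertel \cite{JO}, in the form given for possibly disconnected surfaces in \cite{To,DGR}, a summand of a least weight incompressible surface is $\pi_1$-injective and has no sphere or projective plane components. As $M$ is closed and hyperbolic, $\chi(\tau_i)\le-1$. Step 2 now bounds $\sum n_i$, and hence bounds $\sigma$.

\smallskip
\textbf{Step 5: The list.} Let $X$ be the union of $P$ and a product neighborhood of $F$. Since $P$ is coherent, $X$ is foliated by oriented intervals. Collapsing them gives a spanning branched surface $B$ that fully carries $F$. Its exterior is $G_B=N-P$, so $h(G_B)=\MN(\phi)$ by \eqref{guts}.

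We have shown that only boundedly many regions lie outside $P$. Consequently the disks of $F$ in each $3$-cell fall into boundedly many stacks, where the disks of a stack are joined by blocks of $P$. The branched surface is determined by the normal types, order and co-orientations of these stacks, and by the way they are attached to one another across faces and edges. This is a bounded amount of combinatorial data. List all such data, and keep those that define spanning branched surfaces.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{knots}]
Construct the list of Theorem \ref{finite}.

\smallskip
\textbf{Step 1: Integral classes.} Let $\phi$ be admissible and integral. For each $B$ on the list, decide by integer programming whether $B$ fully carries a surface dual to $\phi$, and if so choose one. Replace it by a clean surface $F'$ using Lemma \ref{clean}, and compute $h(M_{F'})$ using Theorem \ref{single}. By Lemma \ref{clean} and \eqref{carry},
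\[
\MN(\phi)\le h(M_{F'})\le h(G_B).
\]
For some $B$ the two ends are equal. So the least of the computed numbers is $\MN(\phi)$.

For a knot exterior and a generator $\phi$, a clean surface has one boundary component. It has no closed component, since closed surfaces separate and an innermost one would contradict fullness. So we have found a Seifert surface $F'$ with $h(M_{F'})=\MN(K)$. A search now finds a Heegaard splitting of $M_{F'}$ with this index. This proves Corollary \ref{knots}.

\smallskip
\textbf{Step 2: Cones.} The positive real solutions of the branch equations of $B$ map linearly onto a rational polyhedral cone $C_B\subset H^1(M;\R)$, which is open in its span and can be computed. We claim that
\begin{equation}\label{cone}
\MN(\phi)\le h(G_B)\qquad\text{for all admissible }\phi\in C_B.
\end{equation}
Let $v$ be a positive vector field along the intervals of $X$. Take a Morse function on $G_B$ with $h(G_B)$ critical points. Extend it to a smooth function $f$ on $M$ with $df(v)>0$ on a neighborhood $V$ of $X\cap G_B$ in $X$.

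A fully carried surface can be moved along the intervals to pass through any given point of $X-V$. Averaging the Poincar\'e dual forms of finitely many such copies gives a closed form $\alpha$ in its class that vanishes on $G_B$, has $\alpha(v)\ge0$ on $X$, and has $\alpha(v)>0$ on $X-V$. Every positive real solution is a positive combination of positive integer solutions, so each $\phi\in C_B$ is represented by such a form. For small $\varepsilon>0$, the form $\alpha+\varepsilon\,df$ is positive on $v$ throughout $X$, and equals $\varepsilon\,df$ on $G_B$. It has $h(G_B)$ zeros, and its pullback to $\D M$ vanishes nowhere. This proves \eqref{cone}.

\smallskip
\textbf{Step 3: The arrangement.} Choose finitely many rational hyperplanes so that the origin, the kernel of restriction to each boundary torus, and each $C_B$ are all unions of cells. For an integer $m$, let $U_m$ be the set of admissible classes with $\MN\le m$. Let $V_m$ be the set of admissible classes that lie in some $C_B$ with $h(G_B)\le m$. Then $V_m$ is a union of cells, and $V_m\subseteq U_m$ by \eqref{cone}.

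The number $\MN$ is unchanged by positive scaling, so Theorem \ref{finite} shows that every rational point of $U_m$ lies in $V_m$. The set $U_m$ is open, since adding a small closed form preserves both the number of non-degenerate zeros and the boundary condition. Rational points are dense in each cell. So any cell that meets $U_m$ contains a rational point of $U_m$, and therefore lies in $V_m$. Hence $U_m=V_m$ for all $m$, and $\MN$ is constant on each admissible cell. To find its value there, choose an integral class in the cell and apply Step 1.
\end{proof}

\section{An illustrative example: spinning a Seifert surface}

The following family shows why Theorem \ref{finite} produces branched surfaces and not a bound on the genus of all surfaces of small handle index. Let $F$ be a Seifert surface for a hyperbolic knot. Let $S$ be a closed co-oriented surface of genus at least two in the exterior, transverse to $F$. Smooth $F\cup S$ according to the co-orientations to obtain a branched surface $B$, and suppose that $G_B$ is full.

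For every $n\ge1$, the branched surface $B$ fully carries the oriented sum $F_n=F+nS$. This surface is dual to the same class as $F$, and
\[
\chi(F_n)=\chi(F)+n\chi(S),\qquad h(M_{F_n})\le h(G_B).
\]
So the Euler characteristics are unbounded while the handle indices are not. All of the growth takes place between coherent copies of pieces of $S$, and the algorithm examines a single surface for the whole family. If adjacent sheets had opposite co-orientations instead, Lemma \ref{rank} would force critical points in proportion to the genus of the bundle between them.

\begin{thebibliography}{99}
\bibitem{Baker} K. L. Baker, \emph{The Morse--Novikov number of knots under connected sum and cabling}, J. Topol. 14 (2021).
\bibitem{BM1} K. L. Baker and F. Manjarrez-Guti\'errez, \emph{Morse--Novikov numbers, tunnel numbers, and handle numbers of sutured manifolds}, preprint (2022).
\bibitem{BM2} K. L. Baker and F. Manjarrez-Guti\'errez, \emph{Handle numbers of guts of sutured manifolds and nearly fibered knots}, preprint (2023).
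\bibitem{BM3} K. L. Baker and F. Manjarrez-Guti\'errez, \emph{Handle number is not always realized by a minimal genus Seifert surface}, preprint (2024).
\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987).
\bibitem{Coward} A. Coward, \emph{Crossing changes and circular Heegaard splittings}, arXiv:1210.5812.
\bibitem{DGR} N. M. Dunfield, S. Garoufalidis and J. H. Rubinstein, \emph{Counting essential surfaces in $3$-manifolds}, Invent. Math. 228 (2022).
\bibitem{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988).
\bibitem{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology 23 (1984).
\bibitem{FG} D. Futer and F. Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. Lond. Math. Soc. 98 (2009).
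\bibitem{Goda} H. Goda, \emph{Heegaard splitting for sutured manifolds and Murasugi sum}, Osaka J. Math. 29 (1992).
\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a $3$-manifold is a Haken manifold}, Topology 23 (1984).
\bibitem{Jo} K. Johannson, \emph{Topology and combinatorics of $3$-manifolds}, Lecture Notes in Math. 1599, Springer, 1995.
\bibitem{La1} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple $3$-manifolds}, Algebr. Geom. Topol. 8 (2008).
\bibitem{La2} M. Lackenby, \emph{The crossing number of composite knots}, J. Topol. 2 (2009).
\bibitem{La3} M. Lackenby, \emph{Algorithms in $3$-manifold theory}, arXiv:2002.02179.
\bibitem{MG} F. Manjarrez-Guti\'errez, \emph{Circular thin position for knots in $S^3$}, Algebr. Geom. Topol. 9 (2009).
\bibitem{Matveev} S. Matveev, \emph{Algorithmic topology and classification of $3$-manifolds}, Springer, 2003.
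\bibitem{Myers} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993).
\bibitem{PRW} A. Pajitnov, L. Rudolph and C. Weber, \emph{The Morse--Novikov number for knots and links}, St. Petersburg Math. J. 13 (2002).
\bibitem{Parris} R. L. Parris, \emph{Pretzel knots}, Ph.D. thesis, Princeton University, 1978.
\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for $3$-manifolds}, Contemp. Math. 164 (1994).
\bibitem{Sc} J. Schultens, \emph{Additivity of tunnel number for small knots}, Comment. Math. Helv. 75 (2000).
\bibitem{Stocking} M. Stocking, \emph{Almost normal surfaces in $3$-manifolds}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.
\bibitem{To} J. L. Tollefson, \emph{Isotopy classes of incompressible surfaces in irreducible $3$-manifolds}, Osaka J. Math. 32 (1995).
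\bibitem{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).
\end{thebibliography}

\end{document}
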